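\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corA}{Corollary A}
\newtheorem*{corB}{Corollary B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Exal}{Exal}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\newcommand{\T}{\mathrm{T}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\He}{\mathsf{H}}
\newcommand{\fr}{\mathfrak}
\newcommand{\m}{\mathfrak{m}}
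\newcommand{\ot}{\otimes}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}
\title[Versal deformations of pairs with finite dimensional tangent space]{Versal deformations of pairs\\ with finite dimensional tangent space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a pair (algebra, module) has a versal henselian deformation if and only if its space of first order deformations is finite dimensional. The singularity need not be isolated or equidimensional, and the coefficient ring need not be excellent. The versal deformation comes from a family over a finitely generated ring which is versal at all of its points. There are applications to deformations of modules and to Cohen-Macaulay approximation.
\end{abstract}
\maketitle

\section{Introduction}
We determine exactly which pairs (algebra, module) admit a versal henselian deformation.

Let $A$ be the henselisation of a finite type algebra over a field $k$ in a maximal ideal, and let $N$ be a finite $A$-module. R.~Elkik \cite{Elk} constructed versal deformations of equidimensional algebras with isolated singularity. H.~von Essen \cite{Ess} used her results for modules which are locally free on the punctured spectrum, the algebra being kept fixed. R.~Ile \cite[Theorem 5.4]{Ile} let both deform. He proved that over an excellent coefficient ring $\Lambda$ the cofibred category $\mathsf{Def}_{(A,N)}$ has a versal object provided that $A$ is equidimensional and that, away from the closed point, $A$ is smooth and $N$ is locally free.

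The first order deformations of the pair form a finite $A$-module $\T^1(A,N)$, which by \cite[Theorem 2.10]{Ile} sits in an exact sequence
\begin{equation}\label{eq.les}
\Der_k(A)\to\Ext^1_A(N,N)\to \T^1(A,N)\to \T^1_{A/k}(A)\to\Ext^2_A(N,N).
\end{equation}
Ile's hypotheses force $\T^1(A,N)$ to be finite dimensional. Our main result is that this necessary condition is also sufficient.

\begin{thmA}[Cf.\ Theorems \ref{thm.crit} and \ref{thm.main}]
Let $\Lambda$ be any noetherian ring with a finite homomorphism to $k$. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\mathsf{Def}_{(A,N)}$ has a versal object.
\item $\dim_k\T^1(A,N)<\infty$.
\item $\T^1(A,N)_{\fr p}=0$ for all primes $\fr p\neq\m_A$.
\end{enumerate}
Moreover, every formally versal object with algebraic base is versal.
\end{thmA}

Condition (iii) says that the pair is infinitesimally rigid away from the closed point. It allows singular loci of any dimension, and it can hold when neither $A$ nor $N$ has a versal deformation by itself; see Examples \ref{ex.tang} and \ref{ex.neither}. With $N=0$ both of Elkik's hypotheses on the algebra are removed.

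Theorem A is derived from a statement about affine pairs in which there is no coefficient ring, and which includes openness of versality.

\begin{thmB}[Cf.\ Theorem \ref{thm.global}]
Let $k$ be any field and let $b_0$ be a pair consisting of a finite type $k$-algebra and a finite module, with $\dim_k\T^1(b_0)<\infty$. There are a finitely generated $\ZZ$-algebra $R$, a homomorphism $R\to k$ and a flat finite type pair $a$ over $R$ with $a\ot_Rk\cong b_0$, such that $a$ is a versal deformation of its fibre at every field valued point of $R$.
\end{thmB}

Here versality is tested on all henselian local rings, noetherian or not, and isomorphisms are taken after henselisation along the closed fibre.

For complex analytic germs without a module it is classical that finite dimensionality of $\T^1$ suffices; see H.~Grauert \cite{Gra}, I.~F.~Donin \cite{Don} and H.~Hauser \cite{Hau}. G.-M.~Greuel and G.~Pfister \cite{GP} have extended Grauert's method to real valued fields, and A.-K.~Doan \cite{Doa} has proved an equivariant version. These constructions give convergent families rather than algebraic ones. K.~M\"ohring and D.~van Straten \cite{MS} use the first cotangent cohomology to algebraise formal singularities and modules.

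Elkik, von Essen and Ile algebraise the formal versal deformation exactly, and this is where smoothness and equidimensionality are used. We only \emph{approximate} it, by a flat family over the complete base ring. D.~Popescu's theorem \cite{Pop86} makes this possible with no condition on the singularities (Proposition \ref{prop.dense}). The approximation theorem of B.~Conrad and A.~J.~de Jong \cite{CJ} then yields an algebraic family which is again formally versal. That approximation can replace effectivity is already visible in M.~Artin's criteria \cite{Art}.

To pass from formal versality to versality we use nested approximation. This idea is not new: Popescu \cite[Section 1]{Pop15}, referring to \cite[pp.~157--159]{KMPPR}, shows in this way that over a field a formally versal algebraic family induces every algebraic deformation. For the existence of such a family he appeals to Elkik and Artin. Our proof of openness follows the pattern of \cite{Art} and of H.~Flenner \cite{Fle}.

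\subsection*{Applications}
Let $\Lambda\to\mathcal A$ be flat and algebraic with $\mathcal A\ot_\Lambda k\cong A$, and let $\mathsf{Def}^{\mathcal A}_N$ be the category of deformations of $N$ over the base changes of $\mathcal A$. The local freeness assumed in \cite{Ess} and in \cite[Proposition 5.5]{Ile} can be dropped.

\begin{corA}
$\mathsf{Def}^{\mathcal A}_N$ has a versal object if and only if $\dim_k\Ext^1_A(N,N)<\infty$.
\end{corA}

If $A$ is Cohen-Macaulay, let $0\to L\to M\to N\to0$ be the minimal maximal Cohen-Macaulay approximation and $0\to N\to L'\to M'\to 0$ the minimal hull of finite injective dimension. They induce maps $\sigma_X\colon\Def_{(A,N)}\to\Def_{(A,X)}$ of deformation functors for $X=M,L'$; see \cite[Lemma 7.1]{Ile}. For isolated singularities the following is contained in \cite[Corollary 5.6 and Theorem B]{Ile}.

\begin{corB}
Suppose $\dim_k\T^1(A,N)<\infty$. In each of the following cases the map is smooth and its target has a versal element.
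\begin{enumerate}[label=\textup{(\roman*)}]
\item The forgetful map $\Def_{(A,N)}\to\Def_A$, if $\Ext^2_A(N,N)=0$.
\item The map $\sigma_{L'}$, if $A$ is Cohen-Macaulay and $\Ext^1_A(N,M')=0$.
\item The map $\sigma_{M}$, if $A$ is Cohen-Macaulay and $\Ext^1_A(L,N)=0$.
\end{enumerate}
\end{corB}

\subsection*{Summary of the contents}
Section \ref{sec.coh} collects the obstruction theory and introduces a cohomological condition (V). In Section \ref{sec.cond} we show that (V) implies versality. Families satisfying (V) are constructed in Section \ref{sec.vers}, where Theorems A and B are proved. The corollaries and examples are in Section \ref{sec.appl}.

Rings are commutative and unital. Descent of finitely presented objects, of flatness and of \'etaleness along filtered colimits \cite[\S8, 11.2.6, 17.7.8]{EGA} is used without further reference.

\section{Families and their cohomology}\label{sec.coh}
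Fix a ring $\Lambda$ and a flat, finitely presented $\Lambda$-algebra $D$. Theorems A and B concern the case $D=\Lambda$. Other choices of $D$ are needed only for Corollary A.

\begin{defn}
Let $S$ be a $\Lambda$-algebra and put $D_S=D\ot_\Lambda S$. A \emph{pair} $b=(B,E)$ over $S$ consists of a $D_S$-algebra $B$ and a $B$-module $E$, both flat over $S$. It is a \emph{family} if $B$ is finitely presented over $D_S$ and $E$ is finitely presented over $B$. A \emph{map} $(B,E)\to(B',E')$ consists of a $D_S$-algebra map and a $B$-linear map. It is \emph{\'etale} if $B\to B'$ is \'etale and $B'\ot_BE\to E'$ is bijective.
\end{defn}

We write $b_{S'}$ for the base change along $S\to S'$, and $b\ot C=(C,C\ot_BE)$ for a flat $B$-algebra $C$. An \emph{\'etale neighbourhood} of an ideal $\fr c\subseteq B$ is an \'etale $B$-algebra $C$ with $B/\fr c\cong C/\fr cC$. The filtered colimit of the pairs $b\ot C$ over all such $C$ is the \emph{henselisation} $b^\h$ of $b$ along $\fr c$.

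As in \cite[Chap.~IV]{Ill} and \cite[Section 2]{Ile}, we view $b$ as the graded algebra $\Gamma=B\oplus E$ with $E$ in degree $1$. For an $S$-module $I$ put
\[
\T^i(b,I)={}_0\!\Ext^i_\Gamma(L_{\Gamma/D_S},\Gamma\ot_SI),
\]
the degree zero part of the graded Andr\'e-Quillen cohomology. If $S=k$ is a field, put $\T^i(b)=\T^i(b,k)$. We need three standard facts.

\smallskip\noindent\textbf{(T1)}
If $I$ is a module over an $S$-algebra $S'$, then $\T^i(b,I)=\T^i(b_{S'},I)$, since $\Gamma$ is $S$-flat. Suppose $S$ is noetherian and $b$ is a family. Represent $L_{\Gamma/D_S}$ by a complex $F$ of finite graded free modules in non-positive cohomological degrees, and put $K_b={}_0\!\Hom_\Gamma(F,\Gamma)$. The terms of $K_b$ are finite sums of copies of $B$ and $E$. So they are finite over $B$ and flat over $S$, and
\[
\T^i(b,I)=\mathrm H^i(K_b\ot_SI).
\]
Over a field, $\T^i(b)$ is therefore a finite $B$-module which commutes with field extension. Also $\T^i(b\ot C)=\T^i(b)\ot_BC$ if $C$ is \'etale over $B$ or a henselisation of $B$.

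\smallskip\noindent\textbf{(T2)}
Let $S'\to S$ be a surjection of $\Lambda$-algebras whose kernel $I$ has square zero. The obstruction to lifting a pair $b$ from $S$ to $S'$ lies in $\T^2(b,I)$. When it vanishes, the isomorphism classes of liftings form a torsor under $\T^1(b,I)$. The obstruction and the action are functorial in the extension, and compatible with \'etale maps and henselisation. This is \cite[Propositions 2.5 and 2.6]{Ile} applied to $D_{S'}\to D_S$. If $S'$ is noetherian, a lifting of a family is a family.

\smallskip\noindent\textbf{(T3)}
Let $a$ be a family over a $\Lambda$-algebra $R$, with graded algebra $\Gamma$. The transitivity triangle of $D\to D_R\to\Gamma$ gives the Kodaira-Spencer class
$L_{\Gamma/D_R}\to L_{R/\Lambda}\ot^{\mathbb L}_R\Gamma[1]$.
For every $R$-module $I$ it induces maps
\[
\kappa^0\colon\Der_\Lambda(R,I)\to\T^1(a,I),\qquad
\kappa^1\colon\Exal_\Lambda(R,I)\to\T^2(a,I),
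\]
where $\Exal_\Lambda(R,I)=\Ext^1_R(L_{R/\Lambda},I)$ is the module of $\Lambda$-algebra extensions of $R$ by $I$. Up to sign, $\kappa^1$ sends an extension to the obstruction to lifting $a$ to it, and $\kappa^0(\delta)$ is the difference between the liftings induced by two homomorphisms out of $R$ which differ by $\delta$. See \cite[III.2]{Ill} and \cite[Sections 2 and 3]{Ile}.

\begin{defn}
Let $a$ be a family over a finitely presented $\Lambda$-algebra $R$ and let $s\colon R\to k$ be a homomorphism to a field. Let $a_k\to c$ be an \'etale map or a henselisation. We say that $a$ \emph{satisfies} (V) \emph{for} $c$ if the maps induced by $\kappa^0$ and $\kappa^1$ have the following properties:
\begin{equation}\tag{V}
\begin{aligned}
&\Der_\Lambda(R,k)\to\T^1(c)&&\text{is surjective,}\\
&\Exal_\Lambda(R,k)\to\T^2(c)&&\text{is injective.}
\end{aligned}
\end{equation}
If $c=a_k$ we say that $a$ satisfies (V) \emph{at} $s$.
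\end{defn}

Write $R=\Lambda[t_1,\dots,t_n]/\fr j$. There is an exact sequence
\begin{equation}\label{eq.naive}
0\to\Der_\Lambda(R,k)\to k^n\to\Hom_k(\fr j\ot_{\Lambda[t]}k,k)\to\Exal_\Lambda(R,k)\to0.
\end{equation}
So the two outer spaces are finite dimensional and commute with field extension. By (T1), condition (V) holds over $k$ if and only if it holds over an extension of $k$.

\begin{lem}\label{lem.shrink}
Let $b=(B,E)$ be a family over a field and $b^\h$ its henselisation along $\fr c$. After inverting a suitable element of $1+\fr c$, the map $\T^i(b)\to\T^i(b^\h)$ is injective for $i=1,2$. It is then bijective for $i=1$ if $\T^1(b^\h)$ is finite dimensional.
\end{lem}
\begin{proof}
The ring $B^\h$ is faithfully flat over $(1+\fr c)^{-1}B$. Hence the two kernels, which are finite $B$-modules, are killed by one element of $1+\fr c$, and we invert it. If $\T^1(b^\h)$ is finite dimensional, then $\T^1(b)$ has finite length and $1+\fr c$ acts injectively on it. So it is killed by a power of $\fr c$, and is unchanged by $-\ot_BB^\h$.
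\end{proof}

\begin{lem}\label{lem.flat}
Let $S\to P$ be a finite type map of noetherian rings and let $K\colon K^0\to K^1\to K^2$ be a complex of finite $P$-modules with $K^2$ flat over $S$. Let $U$ be the set of $z\in\Spec P$ such that $K\ot_Sk(z\cap S)$ is exact at $z$. Then $U$ is open. For $z\in U$ the module $\coker(K^1\to K^2)_z$ is $S$-flat, and $(K\ot_SI)_z$ is exact for every $S$-module $I$.
\end{lem}
\begin{proof}
Put $Q=\coker(K^0\to K^1)$. Then $z\in U$ if and only if $Q\to K^2$ is injective at $z$ on the fibre through $z$. By \cite[22.5]{Mat} this means that $Q_z\to K^2_z$ is injective with $S$-flat cokernel. This condition is open by \cite[24.3]{Mat}, and it implies the remaining claims.
\end{proof}

\section{Conditions for versality}\label{sec.cond}
Fix a field $k$ and a homomorphism $\Lambda\to k$. Let $\He$ be the category of all henselian local $\Lambda$-algebras with residue field $k$. Morphisms are local and induce the identity on $k$.

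An \emph{algebraic pair} $(A,N)$ is the henselisation of a family $b_0$ over $k$ along an ideal $\fr c_0$. The ideal $\fr a=\fr c_0A$ is part of the data. Theorem A concerns the case where $\fr c_0$ is maximal. Theorem B concerns the case $\fr c_0=0$, where $(A,N)=b_0$.

\begin{defn}
A \emph{model} over $S\in\He$ is a family $b=(B,E)$ over $S$ with a map $b_k\to(A,N)$ which identifies $(A,N)$, together with $\fr a$, with a henselisation of $b_k$. Let $\fr c_b\subseteq B$ be the preimage of $\fr a$, so that $B/\fr c_b=A/\fr a$. The henselisation $b^\h$ along $\fr c_b$ is a \emph{deformation} of $(A,N)$ to $S$. Maps of models and of deformations are required to commute with the maps to $(A,N)$.
\end{defn}

\begin{defn}
Let $R$ be a finitely presented $\Lambda$-algebra, $s\colon R\to k$ a $\Lambda$-algebra map, and $a$ a family over $R$ such that $a_k$ is a model of $(A,N)$. Each $\Lambda$-algebra map $\phi\colon R\to S$ lifting $s$, with $S\in\He$, gives a deformation $\phi_*a=(a_S)^\h$.

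A \emph{lifting problem} consists of a surjection $S'\to S$ in $\He$, a deformation $\beta'$ to $S'$, a map $\phi$ as above and an isomorphism $\theta\colon\phi_*a\to\beta'_S$. The family $a$ is \emph{versal} for $(A,N)$ if for every lifting problem there are a lifting $\phi'\colon R\to S'$ of $\phi$ and an isomorphism $\phi'_*a\to\beta'$ lifting $\theta$. It is \emph{formally versal} if, whenever $S'$ is artinian, there is a lifting $\phi'$ with $\phi'_*a\cong\beta'$.
\end{defn}

\begin{lem}\label{lem.model}
A map $\theta\colon b\to b'$ of models over $S$ becomes \'etale after inverting an element of $1+\fr c_{b'}$, and it induces an isomorphism $b^\h\cong b'^{\,\h}$.
\end{lem}
\begin{proof}
The closed fibres have the same henselisation. Hence $\theta_k$ is \'etale at every prime containing $\fr c_{b'}$. As $B$, $B'$ and $E'$ are $S$-flat, so is $\theta$, by the fibrewise criteria \cite[17.8.2, 11.3.7]{EGA}. The closed set where $\theta$ is not \'etale misses $V(\fr c_{b'})$, so some element of $1+\fr c_{b'}$ vanishes on it, and we invert this element.

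Now the \'etale $B/\fr c_b$-algebra $B'/\fr c_bB'$ has the retraction onto $B'/\fr c_{b'}=B/\fr c_b$, whose kernel is generated by an idempotent. After inverting one more element of $1+\fr c_{b'}$, the ring $B'$ is an \'etale neighbourhood of $\fr c_b$.
\end{proof}

Recall that $\ZZ$ and complete noetherian local rings are G-rings, and that the class of G-rings is stable under finite type extension, localisation and henselisation of local rings. We use Popescu's theorem in two forms.

\begin{thm}[{\cite{Pop86}; \cite[Tags 07GC and 0AH5]{SP}}]\label{thm.pop}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item The completion of a noetherian local G-ring $S$ is a filtered colimit of smooth $S$-algebras.
\item Let $P$ be a noetherian G-ring, $\fr i$ an ideal and $n\geq1$. If a finite system of polynomial equations over $P$ has a solution in the $\fr i$-adic completion, then it has a solution in an \'etale neighbourhood of $\fr i$ which agrees with the given one modulo $\fr i^n$.
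\end{enumerate}
\end{thm}

The next lemma is a relative form of Popescu's nested approximation, with the same proof; cf.\ \cite[Section 1]{Pop15}.

\begin{lem}\label{lem.nested}
Let $(S,\m,k)$ be a noetherian henselian local G-ring and $B$ a finite type $S$-algebra, with $\m$-adic completions $\hat S$ and $\hat B$. Let $g(Y)$ and $f(Y,Z)$ be finite systems of polynomials over $S$ and over $B$, respectively. If $g=f=0$ has a solution with $Y$ in $\hat S$ and $Z$ in $\hat B$, then it has a solution with $Y$ in $S$ and $Z$ in an \'etale neighbourhood of $\m B$.
\end{lem}
\begin{proof}
Let $(\hat y,\hat z)$ be the given solution. The ring $B_1=B\ot_S\hat S$ is a G-ring with $\m$-adic completion $\hat B$. By Theorem \ref{thm.pop}(ii), the system $f(\hat y,Z)=0$ has a solution $z_1$ in an \'etale neighbourhood $C_1$ of $\m B_1$.

By Theorem \ref{thm.pop}(i), the data $(\hat y,C_1,z_1)$ descend to a smooth $S$-algebra $S_\lambda$ mapping to $\hat S$. This gives a solution with $Y$ in $S_\lambda$ and $Z$ in an \'etale $B\ot_SS_\lambda$-algebra $C_\lambda$. Since $S$ is henselian, the map $S_\lambda\to\hat S\to k$ lifts to an $S$-algebra map $S_\lambda\to S$. Base change along it gives a solution with $Y$ in $S$ and $Z$ in the \'etale $B$-algebra $C=C_\lambda\ot_{S_\lambda}S$. Finally $C/\m C=C_1/\m C_1=B/\m B$.
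\end{proof}

\begin{prop}\label{prop.lift}
Let $a$ be a family over a finitely presented $\Lambda$-algebra $R$. Let $S'\in\He$ have maximal ideal $\m$, let $I\subseteq\m$ be an ideal and put $S=S'/I$. Suppose we are given a family $b'=(B',E')$ over $S'$, a $\Lambda$-algebra map $\phi\colon R\to S$ and an \'etale map $\theta\colon a_S\to b'_S$. Assume that $a$ satisfies \textup{(V)} for $b'_k$.

Then there are a lifting $\phi'\colon R\to S'$ of $\phi$, an \'etale neighbourhood $C$ of $\m B'$ and a map $\theta'\colon a_{S'}\to b'\ot C$ which lifts $\theta$.
\end{prop}
\begin{proof}
\emph{Step 1: reduction to the case where $S'$ is a noetherian G-ring.}
Write $R=\Lambda[t]/\fr j$. Choose a finitely generated subring $\Lambda_0\subseteq\Lambda$ over which $D$, $R$ and $a$ are defined, with $R_0=\Lambda_0[t]/\fr j_0$. As $\Lambda_0$ grows, the finite dimensional spaces $\fr j_0\ot k$ form a direct system with surjective transition maps and colimit $\fr j\ot k$. So we may assume $\fr j_0\ot k=\fr j\ot k$. By \eqref{eq.naive}, condition (V) then holds for $R_0$ over $\Lambda_0$. The conclusions for $(\Lambda_0,R_0)$ and for $(\Lambda,R)$ are the same, so we may assume that $\Lambda$ is finitely generated.

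Now $S'$ is the filtered colimit of the henselisations $S'_\lambda$ of its finitely generated $\Lambda$-subalgebras in the primes below $\m$. If $I_\lambda\subseteq S'_\lambda$ is the preimage of $I$, then $S$ is the colimit of the rings $S'_\lambda/I_\lambda$. The data $b'$, $\phi$ and $\theta$ descend to some index $\lambda$. Condition (V) holds over the residue field of $S'_\lambda$, because it holds over the extension $k$. A solution over $S'_\lambda$ gives one over $S'$ by base change. So we may replace $S'$ by $S'_\lambda$, and $k$ by its residue field.

\emph{Step 2: a formal solution.}
Put $S_n=S'/\m^nI$, so that $S_0=S$. We construct compatible liftings $\phi_n\colon R\to S_n$ of $\phi$ and \'etale liftings $\theta_n\colon a_{S_n}\to b'_{S_n}$ of $\theta$. Suppose $\phi_n$ and $\theta_n$ are given. The kernel $J$ of $S_{n+1}\to S_n$ is a finite dimensional $k$-vector space.

The extension $R\times_{S_n}S_{n+1}$ of $R$ has a class in $\Exal_\Lambda(R,k)\ot_kJ$. By (T2) and (T3), its image in $\T^2(b'_k)\ot_kJ$ is, up to sign, the obstruction to lifting $b'_{S_n}$ to $S_{n+1}$. This is zero. By (V) the extension splits, so $\phi_n$ lifts to some $\psi\colon R\to S_{n+1}$.

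\'Etale algebras lift uniquely along nilpotent ideals. Hence $\theta_n$ lifts to an \'etale map $a\ot_{R,\psi}S_{n+1}\to c_\psi$, where $c_\psi$ is a lifting of $b'_{S_n}$. Adding $\delta\in\Der_\Lambda(R,k)\ot_kJ$ to $\psi$ changes the class of $c_\psi$ by the image of $\pm\delta$ in $\T^1(b'_k)\ot_kJ$. By (V) we can choose $\psi$ so that $c_\psi\cong b'_{S_{n+1}}$ as liftings of $b'_{S_n}$. This gives $\phi_{n+1}$ and $\theta_{n+1}$.

Reducing modulo $\m^n$ and passing to the limit, we obtain a map $R\to\hat S'$ and a compatible map from $a$ to the $\m$-adic completion of $b'$. Modulo $I$ they are induced by $\phi$ and $\theta$.

\emph{Step 3: approximation.}
Choose finite presentations
\[
R=\Lambda[t]/(g),\qquad a=\bigl(D[t,x]/(g,f),\ \coker\mu(t,x)\bigr),\qquad E'=\coker\mu',
\]
where $\mu$ and $\mu'$ are matrices. Let $C$ be a flat $B'$-algebra. A map $R\to S'$ together with a map $a_{S'}\to b'\ot C$ is described by a tuple $y$ in $S'$, a tuple $z$ in $C$ and matrices $U,V$ over $C$ with
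\begin{equation}\label{eq.system}
g(y)=0,\qquad f(y,z)=0,\qquad U\mu(y,z)=\mu'V.
\end{equation}
Choose $y_0$ over $S'$ and $z_0,U_0$ over $B'$ which describe $\phi$ and $\theta$ modulo $I$. Let $i_1,\dots,i_r$ generate $I$. In \eqref{eq.system} substitute
\[
y=y_0+\sum i_jy_j,\qquad z=z_0+\sum i_jz_j,\qquad U=U_0+\sum i_jU_j .
\]
By Step 2 the resulting system has a solution with the $y_j$ over $\hat S'$ and $z_j,U_j,V$ over $\hat B'$. By Lemma \ref{lem.nested} it has a solution with the $y_j$ over $S'$ and the other unknowns over an \'etale neighbourhood $C$ of $\m B'$. This solution defines $\phi'$ and $\theta'$. By the form of the substitution they lift $\phi$ and $\theta$.
\end{proof}

\begin{thm}\label{thm.crit}
Let $a$ be a family over a finitely presented $\Lambda$-algebra $R$ whose fibre at $s\colon R\to k$ is a model of $(A,N)$. Consider the conditions:
\begin{enumerate}[label=\textup{(\alph*)}]
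\item $a$ satisfies \textup{(V)} for $(A,N)$.
\item $a$ is versal for $(A,N)$.
\item $a$ is formally versal for $(A,N)$.
\end{enumerate}
Then \textup{(a)}$\Rightarrow$\textup{(b)}$\Rightarrow$\textup{(c)}, and \textup{(c)} implies that $\Der_\Lambda(R,k)\to\T^1(A,N)$ is surjective. If $\Lambda$ is noetherian and $k$ is the residue field of $\ker s$, the three conditions are equivalent.
\end{thm}
\begin{proof}
Assume (a) and consider a lifting problem. Let $b'$ be a model of $\beta'$. The pair $\beta'_S$ is the colimit of the $(b'\ot C)_S$, where $C$ runs through the \'etale neighbourhoods of $\fr c_{b'}$. Since $a_S$ is finitely presented, we may change $b'$ so that $\theta$ is induced by a map of models $a_S\to b'_S$.

By Lemmas \ref{lem.model} and \ref{lem.shrink} we may assume that this map is \'etale and that $\T^1(b'_k)\to\T^1(A,N)$ is injective. The two maps in (V) for $(A,N)$ factor through $\T^1(b'_k)$ and $\T^2(b'_k)$. It follows that $a$ satisfies (V) for $b'_k$. Proposition \ref{prop.lift} gives $\phi'$ and a map $\theta'\colon a_{S'}\to b'\ot C$. Its target is another model of $\beta'$, and $\theta'$ is a map of models because it lifts $\theta$. By Lemma \ref{lem.model} it induces an isomorphism $\phi'_*a\cong\beta'$ lifting $\theta$. This proves (b), which clearly implies (c).

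Assume (c). Every element of $\T^1(A,N)$ comes from an \'etale neighbourhood, and is therefore the class of a deformation to $k[\varepsilon]$. This deformation is induced by a map $s+\varepsilon\delta\colon R\to k[\varepsilon]$, so its class is the image of $\pm\delta$. This proves the surjectivity.

Suppose in addition that $\Lambda$ is noetherian and that $k$ is the residue field of $\fr q=\ker s$. Let $R'$ be an extension of $R$ by $k$ whose class maps to zero in $\T^2(A,N)$. The localisation $R'_{\fr q}$ at the preimage of $\fr q$ is a noetherian local ring, and an extension of $R_{\fr q}$ by $k$. Let $\fr n$ be its maximal ideal, and choose $n$ so that $\fr n^n$ meets the ideal $k$ in zero. Put $S'=R'_{\fr q}/\fr n^n$ and $S=R_{\fr q}/\fr q^nR_{\fr q}$. Then $R'=R\times_SS'$.

The obstruction to lifting $a_S$ to $S'$ vanishes in $\T^2(A,N)$, hence on some \'etale neighbourhood. So the deformation $(a_S)^\h$ lifts to $S'$. By (c) the map $R\to S$ lifts to $S'$, which means that $R'$ splits. This proves (a).
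\end{proof}

\section{Versal deformations of pairs}\label{sec.vers}
We begin by approximating formal families. No assumption on the singularities or on $\T^1$ is needed here.

\begin{prop}\label{prop.dense}
Let $(S,\m)$ be a complete noetherian local $\Lambda$-algebra and let $b_n=(B_n,E_n)$, $n\geq0$, be a compatible system of families over the rings $S/\m^{n+1}$. For every $n$ there is a family over $S$ whose reduction modulo $\m^{n+1}$ is isomorphic to $b_n$.
\end{prop}
\begin{proof}
Choose a polynomial ring $P=D_S[x]$ with compatible surjections onto the $B_n$. It is a noetherian G-ring, flat over $S$. Let $\hat P$ be its $\m$-adic completion. Then $\hat B=\varprojlim B_n$ is a quotient of $\hat P$ and $\hat E=\varprojlim E_n$ is a finite $\hat P$-module, and their reductions modulo $\m^{n+1}$ are $B_n$ and $E_n$. Both are $S$-flat by the local criterion \cite[22.3]{Mat}. Choose exact sequences
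\[
\hat P^{c}\xrightarrow{\ \rho\ }\hat P^{d}\xrightarrow{\ f\ }\hat P\to\hat B\to0,\qquad
\hat P^{l}\xrightarrow{\ \nu\ }\hat P^{m}\xrightarrow{\ \mu\ }\hat P^{r}\to\hat E\to0.
\]
By flatness they remain exact modulo $\m$. Since the entries $f_i$ of $f$ annihilate $\hat E$, there are matrices $h_i$ such that
\begin{equation}\label{eq.res}
f\rho=0,\qquad\mu\nu=0,\qquad f_i\cdot\mathrm{id}=\mu h_i\quad(1\leq i\leq d).
\end{equation}

Regard the entries of all these matrices as unknowns. By Theorem \ref{thm.pop}(ii), the system \eqref{eq.res} has a solution $f',\rho',\mu',\nu',h_i'$ in an \'etale neighbourhood $P'$ of $\m P$ which agrees with the given one modulo $\m^{n+1}$. Put $B=\coker f'$ and $E=\coker\mu'$. The last equations in \eqref{eq.res} make $E$ a $B$-module, and $(B,E)$ reduces to $b_n$.

The complexes $(\rho',f')$ and $(\nu',\mu')$ are exact modulo $\m$. By Lemma \ref{lem.flat}, $B$ and $E$ are $S$-flat on an open set containing $V(\m P')$. After inverting an element of $1+\m P'$, which does not change the reduction, $(B,E)$ is a family.
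\end{proof}

The following result of Conrad and de Jong holds for any category fibred in groupoids which is limit preserving on objects. We state it for families.

\begin{thm}[{\cite{CJ}; \cite[Tag 07XB]{SP}}]\label{thm.cdj}
Let $\Lambda'$ be a $\Lambda$-algebra which is a noetherian local G-ring. Let $b$ be a family over a complete noetherian local $\Lambda'$-algebra $(H,\m)$ with the same residue field as $\Lambda'$. Then there are a finite type $\Lambda'$-algebra $R_1$, a maximal ideal $\fr n\subset R_1$ and a family $a$ over $R_1$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a $\Lambda'$-algebra isomorphism $H/\m^2\cong R_1/\fr n^2$ under which the reductions of $b$ and $a$ are isomorphic.
\item The graded rings $\operatorname{gr}_\m H$ and $\operatorname{gr}_{\fr n}R_1$ are isomorphic.
\end{enumerate}
\end{thm}

\begin{prop}\label{prop.alg}
Suppose $\Lambda$ is a finitely generated ring and $k$ is a finitely generated field. Let $b_0$ be a family over $k$ with $\dim_k\T^1(b_0)<\infty$. There are a finite type $\Lambda$-algebra $R$, a prime $\fr q\subset R$ with residue field $k$ and a family $a$ over $R$ with $a_k\cong b_0$ which satisfies \textup{(V)} at $R\to k$.
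\end{prop}
\begin{proof}
Choose a polynomial ring $\Lambda[y]$ with a prime $\fr p$ whose residue field is $k$, and put $\Lambda'=\Lambda[y]_{\fr p}$. Consider the functor of isomorphism classes of liftings of $b_0$ to artinian local $\Lambda'$-algebras with residue field $k$. It satisfies Schlessinger's conditions (H1) and (H2), because fibre products of flat liftings are flat liftings; see \cite[3.4]{Sch} and \cite[Lemma 5.1]{Ile}. Its tangent space is $\T^1(b_0)$. By \cite[2.11]{Sch} it has a hull, given by a complete noetherian local ring $(H,\m)$ and a compatible system of families $b_n$ over $H/\m^{n+1}$.

By Proposition \ref{prop.dense} there is a family $b$ over $H$ which reduces to $b_1$. Apply Theorem \ref{thm.cdj} to $b$. Since $H$ is a hull, the isomorphism $H/\m^2\cong R_1/\fr n^2$ lifts to a map $\psi\colon H\to\hat R_1$ which carries each $b_n$ to the corresponding reduction of $a$. The map $\psi$ is surjective because it is so modulo $\fr n^2$. By Theorem \ref{thm.cdj}(ii), the rings $H/\m^n$ and $R_1/\fr n^n$ have the same length for all $n$. Hence $\psi$ is an isomorphism, and $a$ is formally versal for $b_0$ with coefficient ring $\Lambda'$.

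Descend $R_1$ and $a$ to a finite type $\Lambda[y]$-algebra $R$ of which $R_1$ is a localisation, and let $\fr q$ be the prime below $\fr n$. Then $a$ is also formally versal with coefficient ring $\Lambda$. Indeed, in a lifting problem over $\Lambda$ we can lift the elements $\phi(y)$ from $S$ to $S'$, and this turns it into a lifting problem over $\Lambda'$. Theorem \ref{thm.crit}, with $\fr c_0=0$, now gives (V).
\end{proof}

Next we spread out condition (V). Non-rigid points which do not specialise to the given fibre must first be removed from the total space.

\begin{prop}\label{prop.open}
Suppose $\Lambda$ is noetherian and $a=(B,E)$ is a family over a finite type $\Lambda$-algebra $R$. Assume that $a$ satisfies \textup{(V)} at $s\colon R\to k=k(\fr q)$. Then we can replace $R$ by an \'etale $R$-algebra through which $s$ factors, and then invert an element of $B$ which maps to $1$ in $B_k$, so that $a$ satisfies \textup{(V)} at every field valued point.
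\end{prop}
\begin{proof}
The two operations change neither $a_k$ nor condition (V) at $s$.

\emph{Step 1: finiteness.}
Put $K=K_a$. Let $Z=V(\fr z)\subseteq\Spec B$ be the complement of the open set which Lemma \ref{lem.flat} attaches to $K^0\to K^1\to K^2$. The fibre of $Z$ over a prime $\fr p$ of $R$ is the support of $\T^1(a_{k(\fr p)})$. So the formation of $Z$ commutes with the two operations. The fibre over $\fr q$ is finite, since $\T^1(a_k)$ is finite dimensional by (V).

Let $R^\h$ be the henselisation of $R_{\fr q}$. By \cite[Tag 04GG]{SP} we have $(B/\fr z)\ot_RR^\h=O_1\times O_2$, with $O_1$ finite over $R^\h$ and $O_2=\fr qO_2$. Choose $u\in\fr q(B\ot_RR^\h)$ mapping to $(0,1)$. Inverting $1-u$ removes the factor $O_2$. The element $u$ and the finiteness of $O_1$ descend to an \'etale $R$-algebra through which $s$ factors. So we may assume that $Z$ is finite over $R$.

For a finite $R$-module $I$, the finite $B$-module $\T^1(a,I)$ is supported on $Z$ by Lemma \ref{lem.flat}. Hence it is finite over $R$.

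\emph{Step 2: a half-exact functor.}
Represent $L_{R/\Lambda}$ by a bounded above complex of finite free $R$-modules, and let $G$ be the dual complex. Represent the Kodaira-Spencer class by a chain map. Dualising it gives a chain map $G\to K[1]$, and hence a complex $W$ with $W^i=K^i\oplus G^i$, subcomplex $K$ and quotient $G$. The terms of $W$ are $R$-flat. So $\Ex(I)=\mathrm H^1(W\ot_RI)$ is a half-exact functor which commutes with localisation. There is an exact sequence
\[
\Der_\Lambda(R,I)\xrightarrow{\kappa^0}\T^1(a,I)\to\Ex(I)\to\Exal_\Lambda(R,I)\xrightarrow{\kappa^1}\T^2(a,I).
\]
By Step 1, $\Ex(I)$ is finite over $R$ whenever $I$ is. Moreover, (V) holds at $R\to k(\fr p)$ if and only if $\Ex(k(\fr p))=0$. Let $U$ be the set of such primes $\fr p$. It contains $\fr q$. Since (V) is invariant under field extension, it suffices to show that $U$ is open.

\emph{Step 3: openness.}
Let $\fr p\in U$. Nakayama's lemma for half-exact functors \cite[Theorem 2.1]{OB} says that a linear half-exact functor from finite modules to finite modules over a noetherian local ring is zero if it vanishes on the residue field. So $\Ex(I)_{\fr p}=0$ for all finite $I$. Taking $I=R/\fr p'$ with $\fr p'\subseteq\fr p$, we see that $U$ is stable under generisation. By \cite[24.2]{Mat} it remains to show that $U$ contains a non-empty open subset of $V(\fr p)$.

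Let a bar denote reduction modulo $\fr p$. We are free to invert non-zero elements of the domain $\bar R$. The finite module $\mathrm H^1(\bar W)=\Ex(\bar R)$ is torsion, so we may assume it is zero. Then the sequence
\begin{equation}\label{eq.gen}
0\to\coker(\bar W^0\to\bar W^1)\to\bar W^2\to Q\to0,\qquad Q=\coker(\bar W^1\to\bar W^2),
\end{equation}
is exact. The module $Q$ is the quotient of $\coker(\bar K^1\to\bar K^2)\oplus\bar G^2$ by the image of $\bar G^1$. By generic freeness \cite[24.1]{Mat} we may assume that this direct sum is free over $\bar R$. The image of $\bar G^1$ lies in a free direct summand of finite rank. So $Q$ is the sum of a free module and a finite module, and we may assume that $Q$ is free.

Now \eqref{eq.gen} remains exact after tensoring with any $\bar R$-module $I$. This says that $\Ex(I)=0$. In particular $U$ contains all primes of the localised ring $\bar R$.
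\end{proof}

\begin{thm}\label{thm.global}
Let $\Lambda$ be any ring, $\Lambda\to k$ a homomorphism to a field and $b_0$ a family over $k$ with $\dim_k\T^1(b_0)<\infty$. There are a finitely presented $\Lambda$-algebra $R$, a $\Lambda$-algebra map $R\to k$ and a family $a$ over $R$ with $a_k\cong b_0$ which satisfies \textup{(V)} at every field valued point of $R$. In particular, $a$ is versal for each of its fibres.
\end{thm}
\begin{proof}
Descend $D$ to a finitely generated subring $\Lambda_0\subseteq\Lambda$. Descend $b_0$ to a finitely generated subfield of $k$ containing the image of $\Lambda_0$. By (T1) the descended family has finite dimensional $\T^1$. Propositions \ref{prop.alg} and \ref{prop.open} give a family with the required properties over a finite type $\Lambda_0$-algebra $R_0$. Let $a$ be its base change to $R=R_0\ot_{\Lambda_0}\Lambda$.

For a field valued point $R\to k'$ we have $\Der_\Lambda(R,k')=\Der_{\Lambda_0}(R_0,k')$. The restriction $\Exal_\Lambda(R,k')\to\Exal_{\Lambda_0}(R_0,k')$ is injective, since a splitting over $R_0$ extends $\Lambda$-linearly to $R$. So (V) is preserved. The last claim follows from Theorem \ref{thm.crit}.
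\end{proof}

Theorem B is the case $\Lambda=D=\ZZ$.

\begin{thm}\label{thm.main}
Let $\Lambda$ be any ring and $\Lambda\to k$ a homomorphism to a field. An algebraic pair $(A,N)$ over $k$ has a versal family over a finitely presented $\Lambda$-algebra if and only if $\dim_k\T^1(A,N)<\infty$.
\end{thm}
\begin{proof}
If $a$ is versal, then $\T^1(A,N)$ is a quotient of $\Der_\Lambda(R,k)$ by Theorem \ref{thm.crit}, so it is finite dimensional.

Conversely, by Lemma \ref{lem.shrink} there is a model $b_0$ over $k$ such that $\T^1(b_0)=\T^1(A,N)$ and $\T^2(b_0)\subseteq\T^2(A,N)$. The family of Theorem \ref{thm.global} satisfies (V) for $b_0$, and hence for $(A,N)$. It is versal by Theorem \ref{thm.crit}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Take $D=\Lambda$ and $\fr a=\m_A$. The test rings of \cite{Ile} are the noetherian rings in $\He$. Over such a ring the deformations of \cite[Section 5]{Ile} are the same as ours, because a finite module descends to an \'etale neighbourhood and flatness is an open condition.

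Assume (ii), and let $a$ over $R$ be given by Theorem \ref{thm.main}. Adjoining variables to $R$ preserves versality. As $k$ is finite over $\Lambda$, we may therefore assume that $s\colon R\to k$ is surjective. The henselisation $R^\h$ in $\ker s$ is noetherian and algebraic over $\Lambda$, and morphisms $R^\h\to S$ in $\He$ correspond to liftings $R\to S$ of $s$. So $a$ induces a versal object over $R^\h$, and (i) holds.

Conversely, a deformation to an algebraic ring in $\He$ is induced by a family over a finite type $\Lambda$-algebra $R$ with a surjection $R\to k$. Thus Theorem \ref{thm.crit} shows that (i) implies (ii), and that formally versal objects with algebraic base are versal.

Finally (ii) and (iii) are equivalent, since $\T^1(A,N)$ is a finite $A$-module and $A/\m_A$ is finite over $k$.
\end{proof}

The exact algebraisation, which the proof avoided, now follows as well.

\begin{cor}
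Suppose $\dim_k\T^1(A,N)<\infty$ and let $S\in\He$ be noetherian and complete. Every compatible system of deformations $\beta_n$ to the rings $S/\m^{n+1}$ is induced by a deformation to $S$.
\end{cor}
\begin{proof}
Let $a$ be a versal family over $R$. By induction there are compatible maps $\phi_n\colon R\to S/\m^{n+1}$ and compatible isomorphisms $(\phi_n)_*a\cong\beta_n$. Take $\phi_*a$, where $\phi=\varprojlim\phi_n$.
\end{proof}

\section{Applications and examples}\label{sec.appl}
In this section $\Lambda$, $A$ and $N$ are as in Theorem A, and the test rings are noetherian.

\begin{proof}[Proof of Corollary A]
Choose a flat finite type $\Lambda$-algebra $D$ of which $\mathcal A$ is a henselisation. Then $A$ is a henselisation of $D_k$, and $(A,N)$ is an algebraic pair relative to $D$. If $(B,E)$ is a model over $S$, Lemma \ref{lem.model} applied to $(D_S,0)\to(B,0)$ identifies $B^\h$ with the henselian base change of $\mathcal A$ to $S$. So the deformations of $(A,N)$ relative to $D$ are the objects of $\mathsf{Def}^{\mathcal A}_N$.

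Since $L_{A/D_k}=0$, the long exact sequence of \cite[Theorem 2.10]{Ile} gives $\T^i(A,N)=\Ext^i_A(N,N)$ relative to $D$. Apply Theorem \ref{thm.main}, and pass to a henselian base as in the proof of Theorem A.
\end{proof}

\begin{proof}[Proof of Corollary B]
Let $\sigma$ denote the map in question. We first check that it is formally smooth. In case (i) this is the first assertion of \cite[Corollary 5.6]{Ile}.

In case (ii) put $X=L'$, and in case (iii) put $X=M$. The hypothesis implies that the comparison map $\Ext^i_A(N,N)\to\Ext^i_A(X,X)$ of \cite[Section 6]{Ile} is surjective for $i=1$ and injective for $i=2$. These maps are part of a map between the long exact sequences extending \eqref{eq.les} for $N$ and for $X$, which is the identity on the terms $\T^i_{A/k}(A)$. By the four lemma, $\T^i(A,N)\to\T^i(A,X)$ is surjective for $i=1$ and injective for $i=2$. These two maps respect torsor actions and obstructions by \cite[Corollary 6.2]{Ile}. So $\sigma$ is formally smooth.

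By Theorem A, $\Def_{(A,N)}$ has a versal element $v$, say over $R$. Then $\sigma(v)$ is formally versal, and hence versal by the last statement of Theorem A. Write $h_R$ for the functor represented by $R$. The map $h_R\to\Def_{(A,N)}$ is surjective and its composition with $\sigma$ is smooth. It follows that $\sigma$ is smooth.
\end{proof}

\begin{ex}
Let $A$ be the henselisation of $k[x,y,z]/(xz,yz)$ at the origin, the union of a plane and a transversal line. Let $N$ be locally free on the punctured spectrum. The singularity is isolated but not equidimensional. By \eqref{eq.les} and Theorem A the pair has a versal deformation.
\end{ex}

\begin{ex}\label{ex.tang}
Let $P$ be a localised polynomial ring over $k$, let $f,g\in P$ be non-zero and put $b=(P/(fg),P/(f))$. In a first order deformation of $b$ the module is $P[\varepsilon]/(f+\varepsilon f_1)$. The equation of the algebra annihilates the module, so it has the form $(f+\varepsilon f_1)(g+\varepsilon g_1)$. Taking coordinate changes into account, we get
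\begin{equation}\label{eq.fg}
\T^1(b)\cong\bigl(P/(f)\oplus P/(g)\bigr)\big/\{(\delta f,\delta g)\mid\delta\in\Der_k(P)\}.
\end{equation}

Take $P=k[x,w_1,\dots,w_r]$, $f=x$ and $g=x+h(w)$, where $h$ defines an isolated hypersurface singularity at the origin. Let $(A,N)$ be the henselisation of $b$ at the origin. By \eqref{eq.fg}, $\T^1(A,N)$ is the Tjurina algebra of $h$ at the origin, which is finite dimensional. So $(A,N)$ has a versal deformation, although the singular locus $V(x,h)$ of $A$ has dimension $r-1$.
\end{ex}

\begin{ex}\label{ex.neither}
Put $B=k[x,y,z]/(xy)$ and $E=B/(x)\oplus B/(y,z)$, and let $(A,N)$ be the henselisation of $(B,E)$ at the origin. We compute $\T^1(B,E)$ away from the origin.
\begin{itemize}
\item Where $y$ is invertible, $B$ is smooth and $E$ is free. So $\T^1$ vanishes.
\item Where $x$ is invertible, the pair is $(k[x^{\pm1},z],\,k[x^{\pm1},z]/(z))$. Every first order deformation is trivialised by a change of the coordinate $z$.
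\item Where $z$ is invertible, the pair is that of Example \ref{ex.tang} with $P=k[x,y,z^{\pm1}]$, $f=x$ and $g=y$. Here \eqref{eq.fg} is zero.
\end{itemize}
By Theorem A the pair $(A,N)$ has a versal deformation. On the other hand, $\T^1_{A/k}(A)$ is supported on the whole $z$-axis, and the support of $\Ext^1_A(N,N)$ contains the $x$-axis. By Theorem A and Corollary A, neither the algebra $A$ nor the $A$-module $N$ has a versal deformation.
\end{ex}

\end{document}
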